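\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Teo]{Remark}
\newtheorem{Ex}[Teo]{Example}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[A short proof of equilibrium stability]{A short proof of equilibrium stability for non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alves, Ramos and Siqueira proved that, for local diffeomorphisms with dense backward orbits and hyperbolic H\"older potentials, the equilibrium state is a continuous function of the map and the potential. We give a short proof. Three elementary inequalities compare the pressure with two explicit quantities, one a supremum and the other an infimum of continuous functions. The continuity follows with no spectral theory, conformal measure, distortion estimate or generating partition. The potentials need only converge uniformly, and no common rate of expansion is required. We also recover the corresponding results for skew products.
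\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A chaotic map usually has a great many invariant measures, and thermodynamic formalism singles out a few of them by weighing entropy against the average of an observable. Let $T$ be a continuous self-map of a compact metric space $X$, and let $\mathbb P_T(X)$ be its space of invariant Borel probabilities, with the weak$^*$ topology. The \emph{equilibrium states} of a continuous potential $\phi:X\to\mathbb R$ are the measures $\mu\in\mathbb P_T(X)$ at which
$$h_\mu(T)+\int\phi\,d\mu$$
is largest.

For transitive uniformly hyperbolic systems and H\"older potentials, existence and uniqueness go back to Sinai \cite{Sinai}, Bowen \cite{Bowen} and Ruelle \cite{Ruelle78}. For classes of non-uniformly expanding maps they were obtained by Oliveira and Viana \cite{OV} and by Varandas and Viana \cite{VV} when the potential has small oscillation. Ramos and Viana \cite{RV} then treated \emph{hyperbolic} potentials, whose pressure is carried by the expanding orbits. See Pinheiro and Varandas \cite{PV} for later developments.

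When the equilibrium state is unique, one may ask whether it is a continuous function of the pair $(T,\phi)$. For potentials of small oscillation this was studied in \cite{VV} and by Castro and Varandas \cite{CV}. Alves, Ramos and Siqueira \cite{ARS} named the property \emph{equilibrium stability} and proved it for hyperbolic potentials. They obtain an eigenmeasure of the transfer operator from a separation theorem for cones, and give it a Gibbs property through bounded distortion at hyperbolic times. The Besicovitch covering lemma, together with the identification of the spectral radius in \cite{RV}, shows that only one eigenvalue can occur, and the continuity of the pressure follows. Finally, they control the entropy with a common generating partition and a theorem of Ara\'ujo \cite{Ar}. The version for random maps by Bilbao and Ramos \cite{BR} also rests on reference measures and their Gibbs property. The preprint of Bilbao and Santana \cite{BS} on zooming systems keeps the generating partition and Ara\'ujo's theorem, and approaches the pressure through the Brin--Katok formula.

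The proof given here needs none of these tools. Writing $\cL_{f,\phi}$ for the transfer operator, we consider
\begin{equation}\label{eq.QE}
\begin{aligned}
Q(f,\phi)&=\sup_{k\ge1}\frac1k\log\min\cL_{f,\phi}^k1,\\
E(f,\mu)&=\inf_{\psi\text{ continuous}}\int\big(\log\cL_{f,\psi}1-\psi\big)\,d\mu .
\end{aligned}
\end{equation}
By their form, $Q$ is lower semicontinuous and $E$ is upper semicontinuous. We show that the pressure of a hyperbolic potential satisfies
$$P_f(\phi)\le Q(f,\phi)\le E(f,\mu)+\int\phi\,d\mu\le h_\mu(f)+\int\phi\,d\mu,$$
where the second inequality holds for some invariant $\mu$ and the third for all of them. The equilibrium state is therefore characterized by the second inequality, and that inequality passes to the limit.

Both quantities have a history. Computing pressure from the preimages of a point is familiar in dimension one; see Przytycki, Rivera-Letelier and Smirnov \cite{PRS} and Li and Rivera-Letelier \cite{LR}. The functional $E$ is of Donsker--Varadhan type \cite{DV}, and such an infimum serves as an entropy on shift spaces in the work of Lopes, Mengue, Mohr and Souza \cite{LMMS}. It plays the part of the folding entropy, whose upper semicontinuity was studied by Ruelle \cite{Ruelle96} and by Liao and Wang \cite{LW}. The second and third inequalities are elementary relatives of the variational principles of Antonevich, Bakhtin and Lebedev \cite{ABL} and of Li, Wu and Zhu \cite{LWZ}. What we add is a direct proof of the first inequality, with the \emph{minimum} of $\cL^k_{f,\phi}1$, and the observation that the three together give stability.

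The theorems are stated in Section~\ref{se.results}, and Section~\ref{se.prelim} collects the definitions and two standard lemmas, with proofs. The main argument is in Section~\ref{se.stability}. Skew products are treated in Section~\ref{se.skew}, and Section~\ref{se.appl} contains an example.

\section{Statement of results}\label{se.results}

We fix a compact Riemannian manifold $M$ and write $\mathcal F$ for the space of its $C^1$ local diffeomorphisms, with the $C^1$ topology. Potentials are always compared in the supremum norm $\|\cdot\|_0$. A set of pairs $(f,\phi)$, each having a unique equilibrium state $\mu_{f,\phi}$, is \emph{equilibrium stable} if $(f,\phi)\mapsto\mu_{f,\phi}$ is continuous on it. For potentials in the H\"older space $C^\alpha(M)$ this implies continuity with respect to the H\"older norm, which is the notion used in \cite{ARS}.

\subsection{Non-uniform expansion}
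For $f\in\mathcal F$ and $c>0$ put
$$\Sigma_c(f)=\Big\{x\in M:\ \limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log\|Df(f^j(x))^{-1}\|\le-c\Big\}.$$
A potential $\phi\in C^0(M)$ is \emph{$c$-hyperbolic} for $f$ if
\begin{equation}\label{eq.hyp}
P_f(\phi,M\setminus\Sigma_c(f))<P_f(\phi,\Sigma_c(f))=P_f(\phi),
\end{equation}
where $P_f(\phi,\cdot)$ is the relative pressure recalled in Subsection~\ref{se.pressure}. Let $\mathcal H_c$ be the set of $(f,\phi)\in\mathcal F\times C^\alpha(M)$ such that $\phi$ is $c$-hyperbolic for $f$ and
\begin{equation}\tag{$\ast$}\label{eq.star}
\bigcup_{n\ge0}f^{-n}(x)\ \text{ is dense for every }x\in M.
\end{equation}
The question of stability makes sense for $\mathcal H_c$ because of the following result about a single pair, on which the statement in \cite{ARS} also relies.

\begin{Teo}[{Ramos and Viana \cite[Theorem 2]{RV}}]\label{th.RV}
If $f\in\mathcal F$ and $\phi$ is H\"older continuous and $c$-hyperbolic for $f$, then the set of ergodic equilibrium states of $(f,\phi)$ is finite and non-empty. If \eqref{eq.star} holds as well, the equilibrium state is unique.
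\end{Teo}

Let $\mathcal U$ be the set of all $(f,\phi)\in\mathcal F\times C^0(M)$ which have at most one equilibrium state, satisfy \eqref{eq.star}, and satisfy $P_f(\phi,\Sigma_c(f))=P_f(\phi)$ for some $c>0$ that may depend on the pair. Thus $\mathcal H_c\subset\mathcal U$ for all $c$ and $\alpha$.

\begin{maintheorem}\label{th.A}
Every pair in $\mathcal U$ has an equilibrium state, $\mathcal U$ is equilibrium stable, and the topological pressure is continuous on $\mathcal U$. In particular, $\mathcal H_c$ is equilibrium stable for every $c>0$.
\end{maintheorem}

The last assertion is the main theorem of \cite{ARS}. Theorem~\ref{th.RV} enters only through the inclusion $\mathcal H_c\subset\mathcal U$; see also Remark~\ref{re.unique}. The one other dynamical theorem used in the proof is the classical variational principle.

\subsection{Uniformly expanding maps}
Suppose that $M$ is connected, and let $\mathcal E\subset\mathcal F$ consist of the uniformly expanding maps. These satisfy \eqref{eq.star}. In a metric adapted to a given $f_0\in\mathcal E$, there is $c>0$ such that $\Sigma_c(f)=M$ for all $f$ near $f_0$, so every potential is $c$-hyperbolic for these maps. As in \cite{ARS}, Theorem~\ref{th.A} thus has the following special case.

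\begin{maincorollary}
The set $\mathcal E\times C^\alpha(M)$ is equilibrium stable.
\end{maincorollary}

\subsection{Skew-product maps}
Given a compact metric space $N$, let $\mathcal S$ be the set of continuous maps $F(x,y)=(f(x),g(x,y))$ of $M\times N$ such that $f\in\mathcal F$ and, for some $0<\lambda<1$ and $y_0\in N$,
$$d(g(x,y),g(x,y'))\le\lambda\,d(y,y')\quad\text{and}\quad g(x,y_0)=y_0$$
for all $x\in M$ and $y,y'\in N$. Convergence in $\mathcal S$ means $C^1$ convergence of $f$ and uniform convergence of $g$. A potential on $M\times N$ is \emph{$c$-hyperbolic} for $F$ if \eqref{eq.hyp} holds with $F$, $M\times N$ and $\Sigma_c(f)\times N$ in place of $f$, $M$ and $\Sigma_c(f)$. Let $\mathcal G_c$ be the set of $(F,\phi)\in\mathcal S\times C^\alpha(M\times N)$ such that $\phi$ is $c$-hyperbolic for $F$ and $f$ satisfies \eqref{eq.star}. The two remaining theorems of \cite{ARS} reduce quickly to the base.

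\begin{maintheorem}\label{th.C}
If $F\in\mathcal S$ and $\phi$ is H\"older continuous and $c$-hyperbolic for $F$, then the set of ergodic equilibrium states of $(F,\phi)$ is finite and non-empty.
\end{maintheorem}

\begin{maintheorem}\label{th.D}
For every $c>0$, the set $\mathcal G_c$ is equilibrium stable and the topological pressure is continuous on it.
\end{maintheorem}

\section{Preliminaries}\label{se.prelim}

\subsection{Topological pressure}\label{se.pressure}
For $T$, $X$ and $\phi$ as in the Introduction, write $S_n\phi=\sum_{j=0}^{n-1}\phi\circ T^j$ and
$$B_\delta(x,n)=\{y\in X:\ d(T^j(x),T^j(y))<\delta\text{ for }0\le j\le n\}.$$
For $\Lambda\subset X$ and $\gamma\in\mathbb R$ let
$$m_T(\phi,\Lambda,\delta,\gamma)=\lim_{k\to\infty}\inf\sum_ie^{-\gamma n_i+S_{n_i}\phi(x_i)},$$
where the infimum runs over the finite or countable covers of $\Lambda$ by dynamic balls $B_\delta(x_i,n_i)$ with $x_i\in X$ and $n_i\ge k$. The \emph{relative pressure} is
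$$P_T(\phi,\Lambda)=\lim_{\delta\to0}P_T(\phi,\Lambda,\delta),\qquad
P_T(\phi,\Lambda,\delta)=\inf\{\gamma:\ m_T(\phi,\Lambda,\delta,\gamma)=0\}.$$
In \cite{ARS} each ball is weighted with the supremum of $S_{n_i}\phi$ over it, rather than the value at its center. This changes $P_T(\phi,\Lambda,\delta)$ by at most $\omega_\phi(\delta)$, where $\omega_\phi$ is the modulus of continuity of $\phi$, so the limit is the same. The \emph{topological pressure} $P_T(\phi)=P_T(\phi,X)$ obeys the variational principle \cite{W,Pes}:
\begin{equation}\label{eq.VP}
P_T(\phi)=\sup_{\mu\in\mathbb P_T(X)}\Big\{h_\mu(T)+\int\phi\,d\mu\Big\}.
\end{equation}

\subsection{Hyperbolic times}
Expansion is used only through the next lemma. It is a weak form of the basic property of the hyperbolic times of Alves \cite{Alves} and Alves, Bonatti and Viana \cite{ABV}.

\begin{Lema}\label{le.times}
Let $f\in\mathcal F$, $c>0$, and let $\delta>0$ be sufficiently small. For each $x\in\Sigma_c(f)$ there are infinitely many $n$ with the following property: every $z$ with $d(z,f^n(x))<\delta$ has a preimage $y\in f^{-n}(z)$ such that $x\in B_\delta(y,n)$.
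\end{Lema}

\begin{proof}
Put $\xi(p)=\log\|Df(p)^{-1}\|$, and take $\delta$ so small that $|\xi(p)-\xi(q)|\le c/2$ whenever $d(p,q)\le\delta$. The numbers $a_n=S_n\xi(x)+cn/2$ tend to $-\infty$, so there are infinitely many $n$ such that $a_n\le a_j$ for all $0\le j\le n$. Fix one.

Join $f^n(x)$ to $z$ by a smooth path $\sigma_n:[0,1]\to M$ of length $\ell<\delta$. A local diffeomorphism of a compact manifold lifts paths, so there are paths $\sigma_j$ with $\sigma_j(0)=f^j(x)$ and $f\circ\sigma_j=\sigma_{j+1}$ for $0\le j<n$. Let $\ell_j(t)$ be the length of $\sigma_j|_{[0,t]}$, and take the largest $t\in[0,1]$ such that $\ell_j(t)\le\delta$ for all $j$. The choice of $\delta$ gives $\ell_j(t)\le e^{a_{j+1}-a_j}\ell_{j+1}(t)$, whence $\ell_j(t)\le e^{a_n-a_j}\ell<\delta$ for all $j$. This forces $t=1$, and $y=\sigma_0(1)$ is the required point.
\end{proof}

\subsection{The transfer operator}
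From here to the end of Section~\ref{se.stability}, all maps belong to $\mathcal F$ and satisfy \eqref{eq.star}. Such a map $f$ is onto, and the number of preimages of a point is bounded by some $D=D(f)$. For functions $\phi,u$ on $M$ set
$$\cL_{f,\phi}u(x)=\sum_{y\in f^{-1}(x)}e^{\phi(y)}u(y),\quad\text{so that}\quad
\cL^n_{f,\phi}1(x)=\sum_{y\in f^{-n}(x)}e^{S_n\phi(y)}.$$
When $\phi$ is continuous, this is a positive operator on $C^0(M)$. The following consequence of the implicit function theorem is also used in \cite{ARS}.

\begin{Lema}\label{le.cont}
For each $k\ge1$, the function $\cL^k_{f,\phi}1\in C^0(M)$ depends continuously on $f$ and on $\phi\in C^0(M)$, jointly.
\end{Lema}

\begin{proof}
By induction on $k$ and compactness of $M$, it suffices to check that $\cL_{f_n,\phi_n}u_n(x_n)\to\cL_{f,\phi}u(x)$ whenever $f_n\to f$ in $\mathcal F$, $\phi_n\to\phi$ and $u_n\to u$ in $C^0(M)$, and $x_n\to x$. By the implicit function theorem, the points $y_i$ of $f^{-1}(x)$ have disjoint open neighborhoods $U_i$ such that, for large $n$, each $U_i$ contains exactly one point of $f_n^{-1}(x_n)$, and this point tends to $y_i$. For large $n$ there are no other preimages, since the compact set $f(M\setminus\bigcup U_i)$ misses $x$. So the sums converge term by term.
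\end{proof}

For $\phi\in C^0(M)$ and $\mu\in\mathbb P_f(M)$, define $Q(f,\phi)$ and $E(f,\mu)$ by \eqref{eq.QE}. By Lemma~\ref{le.cont}, the first is a supremum and the second an infimum of continuous functions.

\begin{Cor}\label{co.semi}
$Q$ is lower semicontinuous in $(f,\phi)$, and $E$ is upper semicontinuous in $(f,\mu)$.
\end{Cor}

Positivity of $\cL_{f,\phi}$ makes the sequence $\log\min\cL^k_{f,\phi}1$ superadditive. Hence the supremum defining $Q$ is also the limit as $k\to\infty$.

\section{Equilibrium stability}\label{se.stability}

We prove the three inequalities for a fixed map $f$ and a fixed $\phi\in C^0(M)$, and then deduce Theorem~\ref{th.A}. For the first one we cover $\Sigma_c(f)$ by dynamic balls at hyperbolic times, as in \cite{VV,ARS}. We center the balls at preimages of a point where $\cL^n_{f,\phi}1$ is smallest, so their weights can be added up without a reference measure.

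\begin{Lema}\label{le.one}
$P_f(\phi,\Sigma_c(f))\le Q(f,\phi)$ for every $c>0$.
\end{Lema}

\begin{proof}
Write $\cL=\cL_{f,\phi}$ and $Q=Q(f,\phi)$, and take $\delta$ as in Lemma~\ref{le.times}. If $U$ is an open ball, the open sets $f^j(U)$, $j\ge0$, cover $M$ by \eqref{eq.star}, so finitely many of them do. Applying this to a finite cover of $M$ by balls of radius $\delta/2$, we find $J$ such that, for every $z\in M$, the set $\bigcup_{j=0}^Jf^{-j}(z)$ meets every open ball of radius $\delta$.

Let $z_n$ be a minimum point of $\cL^n1$, and put $Y_n=\bigcup_{j=0}^Jf^{-(n+j)}(z_n)$. By Lemma~\ref{le.times} and the choice of $J$, for each $k$ the balls $B_\delta(y,n)$ with $n\ge k$ and $y\in Y_n$ cover $\Sigma_c(f)$. With $C=\sum_{j=0}^Je^{j\|\phi\|_0}\|\cL^j1\|_0$ we have
$$\sum_{y\in Y_n}e^{S_n\phi(y)}\le\sum_{j=0}^Je^{j\|\phi\|_0}\,\cL^n(\cL^j1)(z_n)\le C\,\cL^n1(z_n)\le Ce^{nQ}.$$
For $\gamma>Q$ it follows that
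$$m_f(\phi,\Sigma_c(f),\delta,\gamma)\le\lim_{k\to\infty}C\sum_{n\ge k}e^{(Q-\gamma)n}=0.$$
Thus $P_f(\phi,\Sigma_c(f),\delta)\le Q$ for all small $\delta$.
\end{proof}

The measure in the second inequality comes from averaging along weighted orbit segments, as in Misiurewicz's proof of the variational principle \cite{Mis}.

\begin{Lema}\label{le.two}
There is $\mu\in\mathbb P_f(M)$ such that $Q(f,\phi)\le E(f,\mu)+\int\phi\,d\mu$.
\end{Lema}

\begin{proof}
Fix $z\in M$, let $Z_n=\cL^n_{f,\phi}1(z)$, and define probability measures
$$\eta_n=\frac1{Z_n}\sum_{y\in f^{-n}(z)}e^{S_n\phi(y)}\delta_y,\qquad
\nu_n=\frac1n\sum_{j=0}^{n-1}f^j_*\eta_n.$$
Let $\mu$ be an accumulation point of $(\nu_n)$. It is invariant, because $f_*\nu_n-\nu_n$ has total variation at most $2/n$. Given $\psi\in C^0(M)$, put
\begin{equation}\label{eq.chi}
\chi=\psi-(\log\cL_{f,\psi}1)\circ f.
\end{equation}
Then $\cL_{f,\chi}1=1$, and Jensen's inequality gives
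$$1=\cL^n_{f,\chi}1(z)=Z_n\int e^{S_n(\chi-\phi)}\,d\eta_n\ge Z_n\exp\Big(n\int(\chi-\phi)\,d\nu_n\Big).$$
Hence $\frac1n\log\min\cL^n_{f,\phi}1\le\frac1n\log Z_n\le\int(\phi-\chi)\,d\nu_n$. Passing to the limit and using the invariance of $\mu$, we get
$$Q(f,\phi)\le\int(\phi-\chi)\,d\mu=\int\big(\log\cL_{f,\psi}1-\psi\big)\,d\mu+\int\phi\,d\mu.$$
Now take the infimum over $\psi$.
\end{proof}

\begin{Lema}\label{le.three}
$E(f,\mu)\le h_\mu(f)$ for every $\mu\in\mathbb P_f(M)$.
\end{Lema}

\begin{proof}
The inequality
\begin{equation}\label{eq.borel}
E(f,\mu)\le\int\big(\log\cL_{f,\psi}1-\psi\big)\,d\mu
\end{equation}
extends from continuous to bounded Borel functions $\psi$. Indeed, consider the finite measure $\tilde\mu(A)=\int\#(A\cap f^{-1}(x))\,d\mu(x)$. By Lusin's theorem, $\psi$ is the $(\mu+\tilde\mu)$-almost everywhere limit of a uniformly bounded sequence of continuous functions. For $\mu$-almost every $x$ this sequence converges to $\psi$ at $x$ and at all points of $f^{-1}(x)$, so dominated convergence applies.

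Let $\cP$ be a finite Borel partition of $M$ into sets on which $f$ is injective. Put $\cP_m=\bigvee_{j=0}^{m-1}f^{-j}\cP$ and $u_m(x)=\mu(\cP_m(x))$, where $\cP_m(x)$ is the atom containing $x$. The atoms $\cP_{m+1}(y)$, $y\in f^{-1}(x)$, are pairwise disjoint subsets of $f^{-1}(\cP_m(x))$, so
$$\sum_{y\in f^{-1}(x)}u_{m+1}(y)\le u_m(x).$$
Taking $\psi=\log(u_{m+1}+\varepsilon)$ in \eqref{eq.borel} gives
$$E(f,\mu)\le\int\log(u_m+D\varepsilon)\,d\mu-\int\log(u_{m+1}+\varepsilon)\,d\mu.$$
As $\varepsilon\to0^+$, the right-hand side tends to $H_\mu(\cP_{m+1})-H_\mu(\cP_m)$. Averaging over $m$, we obtain $E(f,\mu)\le\lim_m\frac1mH_\mu(\cP_m)\le h_\mu(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.A}]
Let $(f,\phi)\in\mathcal U$ and take $\mu$ from Lemma~\ref{le.two}. Since $P_f(\phi)=P_f(\phi,\Sigma_c(f))$ for some $c$, the three lemmas and \eqref{eq.VP} give
$$P_f(\phi)\le Q(f,\phi)\le E(f,\mu)+\int\phi\,d\mu\le h_\mu(f)+\int\phi\,d\mu\le P_f(\phi).$$
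So $\mu$ is an equilibrium state, necessarily the only one, and
\begin{equation}\label{eq.key}
P_f(\phi)=Q(f,\phi)=E(f,\mu_{f,\phi})+\int\phi\,d\mu_{f,\phi}.
\end{equation}

Now let $(f_n,\phi_n)\to(f,\phi)$ in $\mathcal U$, and write $\mu_n=\mu_{f_n,\phi_n}$. By compactness it is enough to treat the case in which $\mu_n$ converges to some probability $\nu$. This measure is $f$-invariant, since $u\circ f_n\to u\circ f$ uniformly for each $u\in C^0(M)$. By \eqref{eq.key}, Corollary~\ref{co.semi} and Lemma~\ref{le.three},
\begin{align*}
P_f(\phi)=Q(f,\phi)&\le\liminf_{n\to\infty}P_{f_n}(\phi_n)\le\limsup_{n\to\infty}P_{f_n}(\phi_n)\\
&=\limsup_{n\to\infty}\Big(E(f_n,\mu_n)+\int\phi_n\,d\mu_n\Big)\\
&\le E(f,\nu)+\int\phi\,d\nu\le h_\nu(f)+\int\phi\,d\nu\le P_f(\phi).
\end{align*}
Equality holds throughout. Therefore $\nu=\mu_{f,\phi}$ and $P_{f_n}(\phi_n)\to P_f(\phi)$.
\end{proof}

\begin{Remark}\label{re.unique}
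Even without Theorem~\ref{th.RV}, the argument shows that limits of equilibrium states are equilibrium states, within the class of pairs satisfying \eqref{eq.star} and \eqref{eq.hyp}. For this one uses the inequality of Pesin and Pitskel' \cite{PP}: if $\psi$ is continuous and $\mu\in\mathbb P_f(M)$ gives full measure to an invariant Borel set $\Lambda$, then $h_\mu(f)+\int\psi\,d\mu\le P_f(\psi,\Lambda)$. Let $\mu$ be any equilibrium state. Then $\mu(\Sigma_c(f))=1$: otherwise, entropy being affine, the normalized restriction of $\mu$ to the complement would be an equilibrium state, contrary to \eqref{eq.hyp}. For every $\chi$ as in \eqref{eq.chi}, Lemma~\ref{le.one} now gives $h_\mu(f)+\int\chi\,d\mu\le Q(f,\chi)=0$. Hence $h_\mu(f)\le E(f,\mu)$, so \eqref{eq.key} holds for every equilibrium state and the passage to the limit is unchanged.
\end{Remark}

\section{Skew products}\label{se.skew}

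In \cite{ARS} the passage to the base uses a cohomologous potential and the Ledrappier--Walters formula. Both can be avoided, because all invariant measures live on $M\times\{y_0\}$. We give $M\times N$ the maximum metric.

\begin{Prop}\label{pr.skew}
Let $F\in\mathcal S$ have base $f$, let $\phi$ be H\"older continuous on $M\times N$, and put $\varphi=\phi(\cdot,y_0)$.
\begin{enumerate}
\item The map $\mu\mapsto\mu\times\delta_{y_0}$ is a bijection between the equilibrium states of $(f,\varphi)$ and those of $(F,\phi)$, under which the ergodic ones correspond.
\item $P_F(\phi,\Lambda\times N)=P_f(\varphi,\Lambda)$ for every $\Lambda\subset M$. In particular, $\varphi$ is $c$-hyperbolic for $f$ if $\phi$ is $c$-hyperbolic for $F$.
\end{enumerate}
\end{Prop}

\begin{proof}
For all $(x,y)$ and all $j\ge0$ we have
\begin{equation}\label{eq.contr}
d\big(F^j(x,y),(f^j(x),y_0)\big)\le\lambda^j\diam N.
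\end{equation}
Every $F$-invariant probability is therefore carried by $\bigcap_jF^j(M\times N)\subset M\times\{y_0\}$. On $M\times\{y_0\}$ the pair $(F,\phi)$ is a copy of $(f,\varphi)$, which proves the first item.

By \eqref{eq.contr} and H\"older continuity, there is $C$ with $|S_n\phi(x,y)-S_n\varphi(x)|\le C$ for all $n,x,y$. The ball $B_\delta((x,y),n)$ projects into $B_\delta(x,n)$, so $P_f(\varphi,\Lambda,\delta)\le P_F(\phi,\Lambda\times N,\delta)$.

Conversely, choose $k$ with $\lambda^k\diam N<\delta$, and cover $M\times N$ by balls $V_1,\dots,V_r$ of the form $B_\delta(\cdot,k)$. The $j$th iterates of two points of $V_i\cap(B_\delta(x,n)\times N)$ are less than $2\delta$ apart for all $j\le n$. For $j\le k$ this holds because both points lie in $V_i$, and for $j>k$ because both iterates are $\delta$-close to $(f^j(x),y_0)$. So $B_\delta(x,n)\times N$ is covered by at most $r$ balls $B_{2\delta}(p,n)$ centered in it, and their centers satisfy $S_n\phi(p)\le S_n\varphi(x)+n\omega_\varphi(\delta)+C$. Hence
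$$P_F(\phi,\Lambda\times N,2\delta)\le P_f(\varphi,\Lambda,\delta)+\omega_\varphi(\delta),$$
and the second item follows by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th.C} and~\ref{th.D}]
Proposition~\ref{pr.skew} and Theorem~\ref{th.RV} give Theorem~\ref{th.C}. They also show that, for $(F,\phi)\in\mathcal G_c$, the pair $(f,\varphi)$ lies in $\mathcal H_c$, that $P_F(\phi)=P_f(\varphi)$, and that $\mu_{f,\varphi}\times\delta_{y_0}$ is the only equilibrium state of $(F,\phi)$.

Let $(F_n,\phi_n)\to(F,\phi)$ in $\mathcal G_c$, where $F_n=(f_n,g_n)$ and $g_n(\cdot,y_n)\equiv y_n$ for $n\ge1$. For any $x\in M$,
$$d(y_n,y_0)\le d\big(g_n(x,y_n),g(x,y_n)\big)+\lambda\,d(y_n,y_0).$$
Thus $y_n\to y_0$, and $\varphi_n=\phi_n(\cdot,y_n)$ converges uniformly to $\varphi$. By Theorem~\ref{th.A}, $\mu_{f_n,\varphi_n}\times\delta_{y_n}\to\mu_{f,\varphi}\times\delta_{y_0}$ and $P_{f_n}(\varphi_n)\to P_f(\varphi)$.
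\end{proof}

\section{Applications}\label{se.appl}

Concrete families with hyperbolic potentials are described in \cite{VV} and in \cite[Section 6]{ARS}. We mention one situation in which it matters that the potentials need only converge uniformly.

\begin{Ex}
The geometric potential $\phi_{f,t}=-t\log|\det Df|$ depends continuously on $(f,t)\in\mathcal F\times\mathbb R$ in the supremum norm, whereas $C^1$ convergence of the maps gives no control of its H\"older norm. Consider the pairs $(f,t)$ such that $Df$ is H\"older continuous, \eqref{eq.star} holds, and $\phi_{f,t}$ is $c$-hyperbolic for some $c>0$. For these, $(f,\phi_{f,t})\in\mathcal U$ by Theorem~\ref{th.RV}. By Theorem~\ref{th.A}, the equilibrium state is a continuous function of $(f,t)$ on this set, with no uniformity required of $c$ or of the H\"older exponent and constant.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{Alves} Alves, J. F., {\em SRB measures for non-hyperbolic systems with multidimensional expansion}, Ann. Sci. \'Ec. Norm. Sup\'er. 33 (2000), 1--32.

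\bibitem{ABV} Alves, J. F., Bonatti, C., Viana, M., {\em SRB measures for partially hyperbolic systems whose central direction is mostly expanding}, Invent. Math. 140 (2000), 351--398.

\bibitem{ARS} Alves, J. F., Ramos, V., Siqueira, J., {\em Equilibrium stability for non-uniformly hyperbolic systems}, arXiv:1707.02458.

\bibitem{ABL} Antonevich, A. B., Bakhtin, V. I., Lebedev, A. V., {\em T-entropy and variational principle for the spectral radius of transfer and weighted shift operators}, arXiv:0809.3116.

\bibitem{Ar} Ara\'ujo, V., {\em Semicontinuity of entropy, existence of equilibrium states and continuity of physical measures}, Discrete Contin. Dyn. Syst. 17 (2007), 371--386.

\bibitem{BR} Bilbao, R., Ramos, V., {\em Uniqueness and stability of equilibrium states for random non-uniformly expanding maps}, Ergodic Theory Dynam. Systems 43 (2023), 2589--2623.

\bibitem{BS} Bilbao, R., Santana, E., {\em Equilibrium stability for open zooming systems}, arXiv:2502.08693.

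\bibitem{Bowen} Bowen, R., {\em Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CV} Castro, A., Varandas, P., {\em Equilibrium states for non-uniformly expanding maps: decay of correlations and strong stability}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 225--249.

\bibitem{DV} Donsker, M. D., Varadhan, S. R. S., {\em On a variational formula for the principal eigenvalue for operators with maximum principle}, Proc. Nat. Acad. Sci. USA 72 (1975), 780--783.

\bibitem{LR} Li, H., Rivera-Letelier, J., {\em Equilibrium states of interval maps for hyperbolic potentials}, arXiv:1210.6952.

\bibitem{LWZ} Li, Z., Wu, W., Zhu, Y., {\em Preimage pressure, stable pressure and equilibrium states}, J. Differential Equations 269 (2020), 6311--6342.

\bibitem{LW} Liao, G., Wang, S., {\em Continuity properties of folding entropy}, arXiv:1901.04612.

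\bibitem{LMMS} Lopes, A. O., Mengue, J. K., Mohr, J., Souza, R. R., {\em Entropy and variational principle for one-dimensional lattice systems with a general a-priori probability: positive and zero temperature}, arXiv:1210.3391.

\bibitem{Mis} Misiurewicz, M., {\em A short proof of the variational principle for a $\mathbb Z_+^N$ action on a compact space}, Ast\'erisque 40 (1976), 147--157.

\bibitem{OV} Oliveira, K., Viana, M., {\em Thermodynamical formalism for robust classes of potentials and non-uniformly hyperbolic maps}, Ergodic Theory Dynam. Systems 28 (2008), 501--533.

\bibitem{Pes} Pesin, Ya., {\em Dimension theory in dynamical systems: contemporary views and applications}, University of Chicago Press, 1997.

\bibitem{PP} Pesin, Ya., Pitskel', B., {\em Topological pressure and the variational principle for noncompact sets}, Funct. Anal. Appl. 18 (1984), 307--318.

\bibitem{PV} Pinheiro, V., Varandas, P., {\em Thermodynamic formalism for expanding measures}, arXiv:2202.05019.

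\bibitem{PRS} Przytycki, F., Rivera-Letelier, J., Smirnov, S., {\em Equality of pressures for rational functions}, Ergodic Theory Dynam. Systems 24 (2004), 891--914.

\bibitem{RV} Ramos, V., Viana, M., {\em Equilibrium states for hyperbolic potentials}, Nonlinearity 30 (2017), 825--847.

\bibitem{Ruelle78} Ruelle, D., {\em Thermodynamic formalism}, Addison-Wesley, 1978.

\bibitem{Ruelle96} Ruelle, D., {\em Positivity of entropy production in nonequilibrium statistical mechanics}, J. Stat. Phys. 85 (1996), 1--23.

\bibitem{Sinai} Sinai, Ya., {\em Gibbs measures in ergodic theory}, Russian Math. Surveys 27 (1972), 21--69.

\bibitem{VV} Varandas, P., Viana, M., {\em Existence, uniqueness and stability of equilibrium states for non-uniformly expanding maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 555--593.

\bibitem{W} Walters, P., {\em A variational principle for the pressure of continuous transformations}, Amer. J. Math. 97 (1975), 937--971.

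\end{thebibliography}
\end{document}
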